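\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{A short proof of a spectral extremal result on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract.}
Let $F$ be a tree of order $\ell$ whose smaller partite set has $q+1\geq 2$ vertices.
Fang, Lin, Shu and Zhang [Electron. J. Combin. 31 (2) (2024) P2.34] proved that, for large $n$, every $n$-vertex $F$-free graph of maximum spectral radius contains $K_{q,n-q}$.
We give a short, self-contained proof of this theorem.
All the estimates on the Perron vector come from summing the eigenvalue equations and applying one inequality on degrees.
The proof works for $n\geq 65q\ell^4$, whereas the previous explicit threshold was $\ell^{O(q)}$.
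As a consequence, the spectral Erd\H{o}s--S\'{o}s theorem of Cioab\u{a}, Desai and Tait holds for $n\geq 33\ell^5$.

\section{Introduction}

For a graph $G$, we write $\rho(G)$ for the largest eigenvalue of the adjacency matrix $A(G)$ and call it the \emph{spectral radius} of $G$.
We say that $G$ is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$.
Among the $F$-free graphs on $n$ vertices, those of largest spectral radius form the family ${\rm SPEX}(n,F)$.
The systematic study of this family was begun by Nikiforov \cite{N}, who determined it when $F$ is a path and $n$ is large.

Throughout, $F$ is a tree of order $\ell$ with partite sets $A$ and $B$, where $q+1=|A|\leq |B|$.
Thus $q\geq 1$ exactly when $F$ is not a star.
The main theorem of Fang, Lin, Shu and Zhang \cite{FLSZ}, on which their other results rest, is the following statement for sufficiently large $n$.
We prove it with an explicit bound on $n$.

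\begin{thm}\label{thm:main}
If $q\geq 1$ and $n\geq 65q\ell^4$, then $K_{q,n-q}$ is a spanning subgraph of every member of ${\rm SPEX}(n,F)$.
\end{thm}

Desai, Kaul and Kudarzi \cite{DKK} obtained the same conclusion independently, with a threshold of the form $\ell^{O(q)}$.
For large $n$ it is also contained in the work of Byrne, Desai and Tait \cite{BDT} and of Wu, Kang and Ni \cite{WKN}, who treat more general forbidden families with linear Tur\'{a}n number.

The proofs in \cite{FLSZ,WKN} follow the scheme of Cioab\u{a}, Desai and Tait \cite{CDT}.
They cut the Perron vector at several levels and expand the eigenvalue equation over the first and second neighborhoods of a vertex.
Successive rounds of estimates then show that the vertices with large entries are $o(n)$ in number, that their number is bounded, that their degrees are large, that their entries are nearly maximal, and that there are exactly $q$ of them.

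Our proof needs none of these rounds.
We take $L$ to be the $q$ vertices with the largest entries, and scale the vector so that its entries sum to the spectral radius.
A single inequality (Lemma \ref{lem:weight}) then shows that the entries outside the common neighborhood of $L$ sum to at most $3q\ell$.
This step is the new part of the argument.
The greedy embedding behind it is folklore, and a sharper form of the bipartite edge bound that we use is given by Waite and Aydin \cite{WA}.
Scaling a Perron vector by its sum is also a known device; see, for example, \cite{LLN}.
We finish by changing the neighborhood of one vertex as in \cite{FLSZ}, an idea used earlier by Tait and Tobin \cite{TT}.
The only results we assume are the Perron--Frobenius theorem and Rayleigh's principle.

Let $k=\lfloor \ell/2\rfloor-1$.
Define $G_{n,\ell}$ to be the join of $K_k$ with $n-k$ isolated vertices, with one further edge added when $\ell$ is odd.
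For sufficiently large $n$, the next theorem was conjectured by Nikiforov \cite{N} and proved by Cioab\u{a}, Desai and Tait \cite{CDT}.
Our argument gives it with a polynomial threshold.

\begin{thm}\label{thm:ES}
Let $\ell\geq 6$ and $n\geq 33\ell^5$.
Every $n$-vertex graph $G\not\cong G_{n,\ell}$ with $\rho(G)\geq\rho(G_{n,\ell})$ contains every tree of order $\ell$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}

We first fix some notation for a graph $G$ with vertex set $V$.
The neighborhood and degree of a vertex $v$ are $N(v)$ and $d(v)$, and $d_S(v)=|N(v)\cap S|$ for $S\subseteq V$.
We write $e(S)$ for the number of edges inside $S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$.
For a vector $X=(x_v)_{v\in V}$, put $x(S)=\sum_{v\in S}x_v$.
In this section $n>q\geq 1$.

\begin{lem}\label{lem:greedy}
Let $G$ be an $F$-free graph of order $n$, and let $\varnothing\neq S\subseteq V$. Then\\
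(i) some vertex $v\in S$ has $d_S(v)<\ell$;\\
(ii) $\sum_{v\in S}d(v)\leq q(n-|S|)+3\ell|S|$.
\end{lem}

\begin{proof}
Order $V(F)$ so that each vertex after the first has exactly one earlier neighbor.
In this order, $F$ embeds greedily into any graph of minimum degree at least $\ell$.
This proves (i).
Deleting vertices one at a time by (i) gives $e(S)\leq\ell|S|$.

Let $T=V\setminus S$, and let $H$ be the bipartite graph formed by the edges between $S$ and $T$.
Suppose that $H$ has a nonempty subgraph in which all vertices from $S$ have degree at least $|B|$ and all vertices from $T$ have degree at least $|A|=q+1$.
Then $F$ embeds greedily into this subgraph, with $A$ in $S$ and $B$ in $T$, a contradiction.
So we can delete all vertices of $H$, each time removing a vertex of $S$ with at most $\ell$ remaining edges or a vertex of $T$ with at most $q$ remaining edges.
Hence $e(S,T)\leq \ell|S|+q|T|$.
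Since $\sum_{v\in S}d(v)=2e(S)+e(S,T)$, part (ii) follows.
\end{proof}

The next lemma is a weighted form of (ii).

\begin{lem}\label{lem:weight}
Let $G$ be an $F$-free graph of order $n$, let $(x_v)_{v\in V}$ be a non-negative vector, and let $L$ consist of $q$ vertices with the largest entries, ties being broken arbitrarily. Then
$$\sum_{v\in V}d(v)x_v\leq (n-q)\,x(L)+3\ell\,x(V).$$
\end{lem}

\begin{proof}
Put $c_v=\max\{d(v)-3\ell,0\}$ and $S=\{v: c_v>0\}$.
Clearly $0\leq c_v\leq n-q$.
Moreover, $\sum_{v}c_v\leq q(n-q)$: this is immediate if $|S|\leq q$, and follows from Lemma \ref{lem:greedy}(ii) if $|S|>q$.
Let $t=\min_{u\in L}x_u$.
Since $x_v-t$ is non-negative on $L$ and non-positive elsewhere,
$$\sum_{v\in V}c_vx_v=\sum_{v\in V}c_v(x_v-t)+t\sum_{v\in V}c_v
\leq (n-q)\sum_{u\in L}(x_u-t)+tq(n-q)=(n-q)\,x(L).$$
The lemma follows because $d(v)\leq c_v+3\ell$.
\end{proof}

For the rest of this section, let $n\geq 65q\ell^4$, let $G^{\star}\in{\rm SPEX}(n,F)$ have vertex set $V$, and put $\rho=\rho(G^{\star})$.
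Both partite sets of $F$ have more than $q$ vertices, so $K_{q,n-q}$ is $F$-free. Therefore
\begin{equation}\label{eq:rho}
\rho\geq\rho(K_{q,n-q})=\sqrt{q(n-q)}\geq 8q\ell^2.
\end{equation}
Take a non-negative eigenvector $X$ for $\rho$, scaled so that $x(V)=\rho$.
The eigenvalue equation $\rho x_v=x(N(v))$ can then be written as
\begin{equation}\label{eq:non}
\rho(1-x_v)=x(V\setminus N(v)).
\end{equation}
In particular, every entry of $X$ is at most $1$.
Let $L$ consist of $q$ vertices with the largest entries, and let $R=\bigcap_{u\in L}N(u)$.

\begin{lem}\label{lem:entries}
We have $|R|\geq\ell$. Each $u\in L$ satisfies $x_u\geq 1-\frac{1}{2\ell}$, and each $v\notin L$ satisfies $d_R(v)<\ell$ and $x_v\leq\frac{1}{2\ell}$.
\end{lem}

\begin{proof}
Sum the equations $\rho x_v=x(N(v))$ over all $v\in V$.
By Lemma \ref{lem:weight} and \eqref{eq:rho},
\begin{equation}\label{eq:sum}
\rho^2=\sum_{v\in V}d(v)x_v\leq (n-q)\,x(L)+3\ell\rho\leq \frac{\rho^2}{q}\,x(L)+3\ell\rho.
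\end{equation}
Multiplying by $q/\rho$ gives $\rho(q-x(L))\leq 3q\ell$.
The sets $V\setminus N(u)$ with $u\in L$ cover $V\setminus R$, so \eqref{eq:non} yields
\begin{equation}\label{eq:key}
x(V\setminus R)\leq\sum_{u\in L}\rho(1-x_u)\leq 3q\ell.
\end{equation}

All the assertions now follow from \eqref{eq:rho} and \eqref{eq:key}.
First, $|R|\geq x(R)\geq\rho-3q\ell\geq\ell$.
Next, the terms of the sum in \eqref{eq:key} are non-negative, so $1-x_u\leq 3q\ell/\rho\leq\frac{1}{2\ell}$ for $u\in L$.
Finally, let $v\notin L$.
If $d_R(v)\geq\ell$, then the vertices of $L\cup\{v\}$ have $\ell$ common neighbors, and $F\subseteq K_{q+1,\ell}\subseteq G^{\star}$, a contradiction.
Thus $d_R(v)<\ell$, and
$$\rho x_v=x(N(v))\leq d_R(v)+x(V\setminus R)\leq 4q\ell.$$
Hence $x_v\leq\frac{1}{2\ell}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
We must show that $R_1=V\setminus(L\cup R)$ is empty.
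Suppose not.
By Lemma \ref{lem:greedy}(i), some $v\in R_1$ has $d_{R_1}(v)<\ell$.
As $d_R(v)<\ell$ too, $v$ has at most $2\ell-2$ neighbors outside $L$.
It also has a non-neighbor in $L$, because $v\notin R$.
So Lemma \ref{lem:entries} gives
\begin{equation}\label{eq:gain}
x(N(v))\leq x(L)-\Big(1-\frac{1}{2\ell}\Big)+\frac{2\ell-2}{2\ell}<x(L).
\end{equation}

Form $G'$ from $G^{\star}$ by changing the neighborhood of $v$ to $L$.
A copy of $F$ in $G'$ would have to use $v$, and would therefore avoid some $w\in R$, since $|R|\geq\ell$.
As $w$ is adjacent to all of $L$, replacing $v$ by $w$ would give a copy of $F$ in $G^{\star}$.
Thus $G'$ is $F$-free, and so $\rho(G')\leq\rho$.
On the other hand, by \eqref{eq:gain},
$$X^{\mathrm T}A(G')X=\rho X^{\mathrm T}X+2x_v\big(x(L)-x(N(v))\big)\geq\rho X^{\mathrm T}X.$$
Hence $\rho(G')=\rho$ and $X$ maximizes the Rayleigh quotient of $A(G')$, which forces $A(G')X=\rho X$.
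At the vertex $v$, this says that $x(L)=\rho x_v=x(N(v))$, contrary to \eqref{eq:gain}.
\end{proof}

Besides Theorem \ref{thm:main}, the later arguments of \cite{FLSZ} use the fact that each entry on $L$ is $1-o(1)$ times the largest entry as $n\to\infty$.
This also follows from \eqref{eq:key}, which gives $1-3q\ell/\rho\leq x_u\leq 1$ for all $u\in L$.

\section{Proof of Theorem \ref{thm:ES}}

The embeddings in this section are those of \cite{FLSZ}; we repeat them to keep the proof complete.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ES}}]
Let $F$ be a tree of order $\ell$, and let $G$ be an $n$-vertex $F$-free graph with $\rho(G)\geq\rho(G_{n,\ell})$.
We show that $G\cong G_{n,\ell}$.
Take any $G^{\star}\in{\rm SPEX}(n,F)$ and put $\rho=\rho(G^{\star})$.
With $k=\lfloor\ell/2\rfloor-1$, we have $q\leq k$, $n\geq 66k\ell^4$ and
\begin{equation}\label{eq:chain}
\rho\geq\rho(G)\geq\rho(G_{n,\ell})\geq\sqrt{k(n-k)}.
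\end{equation}
If $F$ were a star, then $G^{\star}$ would have maximum degree at most $\ell-2$, and so $\rho\leq\ell-2$, contrary to \eqref{eq:chain}.
Thus $q\geq1$, and the results of Section 2 apply.
By \eqref{eq:sum} and $x(L)\leq q$, we have $\rho^2\leq qn+3\ell\rho$, whence $\rho\leq\sqrt{qn}+3\ell$.
Since
$$\sqrt{k(n-k)}-\sqrt{(k-1)n}\geq\frac{n-k^2}{2\sqrt{kn}}\geq\frac14\sqrt{\frac nk}>3\ell,$$
it follows from \eqref{eq:chain} that $q=k$.
By Theorem \ref{thm:main}, $V(G^{\star})$ splits into sets $L$ and $R$ such that $|L|=k$ and all edges between $L$ and $R$ are present.

Let $a$ be a vertex of $A$ with the least degree in $F$, and call this degree $\delta$.
The graph $F[B\cup\{a\}]$ consists of a star $K_{1,\delta}$ and isolated vertices.
If $G^{\star}[R]$ had a vertex of degree at least $\delta$, we could embed $F$ by placing $B\cup\{a\}$ in $R$ and $A\setminus\{a\}$ on $L$.
So $G^{\star}[R]$ has maximum degree at most $\delta-1$.
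In particular, $e(R)=0$ if $\delta=1$.

Suppose that $\delta\geq2$.
From $\delta(k+1)\leq\ell-1\leq 2k+2$ we get $\delta=2$, $\ell=2k+3$ and $|B|=k+2$.
Thus the edges inside $R$ form a matching.
The ends $b_1,b_2$ of a longest path in $F$ are leaves, so they lie in $B$.
Their neighbors are distinct, as $F$ is not a star.
Hence $F[A\cup\{b_1,b_2\}]$ consists of two disjoint edges and isolated vertices.
If $e(R)\geq2$, we could embed $F$ by placing $A\cup\{b_1,b_2\}$ in $R$ and $B\setminus\{b_1,b_2\}$ on $L$.
So in this case $\ell$ is odd and $e(R)\leq1$.

In both cases $G^{\star}\subseteq G_{n,\ell}$.
Since $G_{n,\ell}$ is connected, each of its proper subgraphs has smaller spectral radius.
Therefore \eqref{eq:chain} gives $G^{\star}\cong G_{n,\ell}$ and $\rho(G)=\rho$.
Thus $G$ itself belongs to ${\rm SPEX}(n,F)$, and taking $G^{\star}=G$ completes the proof.
\end{proof}

\end{document}
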